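\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathsf k}
\newcommand{\ee}{\mathsf e}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
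\DeclareMathOperator{\End}{End}

\title[Quantum symmetries of Hadamard graphs]{Hadamard graphs without\\ finite-dimensional quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Gromada proved that every Hadamard graph of order at least four has quantum
symmetry. We show that this symmetry can be entirely invisible in finite
dimensions. Let $m>4$, $m\equiv4\pmod8$, be the order of a real Hadamard
matrix, and let $N=2^dm$. For every $d\geq1$ we give Hadamard graphs of
order $N$ whose quantum automorphism groups are not residually finite. The
smallest has $96$ vertices. For large $d$ we construct at least $2^{9N/10}$
non-isomorphic Hadamard graphs of order $N$ for which every
finite-dimensional quantum automorphism, and every finite-dimensional
quantum isomorphism with any graph, has commuting entries.

The starting point is the congruence method of Bisch and Nicoara, which
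shows that a Hadamard matrix of order $m$ generates a Temperley--Lieb
category. This lets $U_q(\mathfrak{su}_2)$, with $q+q^{-1}=\sqrt m$, act on a
space attached to any finite-dimensional quantum symmetry. Since $q>1$, the
action has to be trivial.
\end{abstract}
\maketitle

\section{Introduction}
In this paper a Hadamard matrix of order $N$ is a matrix $H$ with entries
$\pm1$ and $HH\tp=NI$. Its \emph{Hadamard graph} $\Gamma(H)$, also said to
be of order $N$, has two vertices $(i,\pm)$ for each row and two vertices
$(j,\pm)$ for each column. A row vertex $(i,\alpha)$ is joined to a column
vertex $(j,\beta)$ when $H_{ij}=\alpha\beta$. For $N\geq4$ this is a
bipartite, antipodal, distance-regular graph of diameter four.

A \emph{magic unitary} is a square matrix of projections on a Hilbert space
whose rows and columns sum to $1$. A \emph{quantum isomorphism} between
graphs with adjacency matrices $A_1,A_2$ is a magic unitary $W$ with
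$A_1W=WA_2$. It is \emph{classical} if its entries commute. In finite
dimensions this means that it is a direct sum of ordinary isomorphisms.
The entries of the universal quantum automorphism of a graph $\Gamma$
generate a Hopf $*$-algebra $\cA(\Gamma)$, and $\Gamma$ has \emph{quantum
symmetry} if this algebra is noncommutative. Following \cite{BCF}, we call
the quantum automorphism group \emph{residually finite} if the
finite-dimensional $*$-representations separate the points of
$\cA(\Gamma)$. Brannan, Chirvasitu and Freslon proved that the complete
graphs have this property \cite{BCF}.

Gromada showed that every Hadamard graph of order $N\geq4$ has quantum
symmetry \cite{G}. He, and independently Chan and Martin \cite{CM}, also
showed that all Hadamard graphs of one order are quantum isomorphic. See
\cite{BGHP} for complex Hadamard matrices. These proofs compare planar
diagrams and do not exhibit any operators. Gromada asked whether the
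isomorphisms can be realized in finite dimensions \cite[Question~7.3]{G}.
We are concerned with the corresponding problem for the symmetries of a
single graph. Is the quantum automorphism group of a Hadamard graph
residually finite? Does it at least have one non-classical
finite-dimensional representation?

Graphs for which residual finiteness fails can be manufactured from the
solution groups of linear systems, by means of Slofstra's embedding theorem
\cite{Sl}; see \cite{AMR,DRS,DS}. That construction encodes a chosen
discrete group in a graph built for the purpose, and it does not apply to
Hadamard graphs. We know of no earlier result on the two questions above.
Both have negative answers.

Throughout, $K$ is a Hadamard matrix of order
\[
m>4,\qquad m\equiv4\pmod8,
\]
with rows and columns indexed by $X=\{0,\ldots,m-1\}$. Put $\Lambda=\F_2^d$,
$\ell=2^d$ and $N=m\ell$. A \emph{twist} is a family $\eps=(\eps_a)_{a\in X}$
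of functions $\eps_a:\Lambda\to\{\pm1\}$. It defines a Hadamard matrix of
order $N$, of Di\c{t}\u{a}'s type \cite{Di}:
\begin{equation}\label{eq:H}
(H_\eps)_{(a,s),(y,t)}=K_{ay}L^a_{st},\qquad
L^a_{st}=\eps_a(t)(-1)^{s\cdot t}.
\end{equation}
The constant twist gives the Kronecker product of $K$ with a Sylvester
matrix.

\begin{theorem}\label{thm:rf}
For every $d\geq1$ and every twist $\eps$, the quantum automorphism group of
$\Gamma(H_\eps)$ is not residually finite.
\end{theorem}

The case $m=12$, $d=1$ is a graph on $96$ vertices. For suitable twists we
can determine all finite-dimensional representations.

\begin{theorem}\label{thm:main}
Fix $K$. As $d\to\infty$, there are at least $2^{(1-1/m-o(1))N}$ pairwise
non-isomorphic graphs $\Gamma=\Gamma(H_\eps)$ with the following property.
Every finite-dimensional quantum isomorphism between $\Gamma$ and any graph,
including $\Gamma$ itself, is classical.
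\end{theorem}

Thus $\cA(\Gamma)$ is noncommutative, while all its irreducible
finite-dimensional $*$-representations are characters. Since $m\geq12$, the
number of graphs eventually exceeds $2^{9N/10}$. By \cite{CM,G} they lie in
one quantum isomorphism class, yet each is alone in its finite-dimensional
class. In particular the answer to Gromada's question is negative for every
pair that involves one of them and a non-isomorphic graph.

The proof has three steps. A Hadamard matrix $H$ determines a magic unitary
$Y_H$, and we observe in Section~\ref{sec:magic} that a quantum automorphism
of $H$ commutes with $Y_H$ under the tensor product of magic unitaries. This
is useful only if one knows the tensor category generated by $Y_H$. Bisch
and Nicoara \cite{BN1,BN2} determined it for $H=K$. They use the congruence
modulo eight for products of four rows to show that rotation is trivial on
the lowest-weight spaces of odd degree. A uniform bound on the trace of
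rotation then leaves only the Temperley--Lieb category. This is the sole
use of the congruence condition on $m$.

In the second step we realize that category by $U_q(\mathfrak{su}_2)$-modules.
The commutation relation then multiplies the norm of the raising operator by
$q^2$, so this operator vanishes (Section~\ref{sec:quantum}). It follows in
Section~\ref{sec:partition} that finite-dimensional quantum automorphisms
preserve the block structure of \eqref{eq:H}, which gives
Theorem~\ref{thm:rf}. Finally, Section~\ref{sec:normal} puts them in a normal
form governed by the Walsh transforms of the functions $\eps_a\eps_b$, and
Section~\ref{sec:rigid} chooses twists for which nothing non-classical
remains.

The results are reminiscent of the lattices in products of two trees, due to
Wise \cite{Wi} and to Burger and Mozes \cite{BM}, that are not residually
finite. Indeed, Gromada relates the representation category of the quantum
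automorphism group of $H$ to a product of two Temperley--Lieb categories.
We use nothing from the theory of such lattices.

We write $J_n$ for the all-ones matrix of order $n$ and $\one$ for the
all-ones vector.

\section{Magic unitaries and quantum isomorphisms}\label{sec:magic}

\subsection{The tensor category}
For a finite set $I$, let $\cE(I)$ be the category of magic unitaries
$S=(S_{ik})_{i,k\in I}$ on finite-dimensional Hilbert spaces $\cH_S$. A
morphism is a linear map that intertwines all entries. The formulas
\[
(S\star T)_{ik}=\sum_jS_{ij}\otimes T_{jk},\qquad
\bar S_{ik}=\overline{S_{ki}}
\]
make $\cE(I)$ a rigid $C^*$-tensor category; compare \cite{MRV}. In
particular it is semisimple and satisfies Frobenius reciprocity. The
one-dimensional objects are the permutations of $I$. We call $S$
\emph{trivial} if $S_{ik}=\delta_{ik}1$.

The object $S\star\bar T$ acts on $B(\cH_T,\cH_S)$ by
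\begin{equation}\label{eq:operators}
(S\star\bar T)_{ik}(x)=\sum_jS_{ij}\,x\,T_{kj}.
\end{equation}
Two facts follow from this formula. Composition of operators is a morphism
$(S\star\bar T)\star(T\star\bar U)\to S\star\bar U$. If
$\zeta\mapsto\phi_\zeta$ is a morphism $U\to S\star\bar T$, then
$\bar\zeta\mapsto\phi_\zeta^*$ is a morphism $\bar U\to T\star\bar S$.

\subsection{Quantum isomorphisms of Hadamard matrices}
A \emph{signed magic unitary} is a matrix $u$ of self-adjoint operators such
that $(u_{ik}^2)$ is a magic unitary. Then $u_{ik}^3=u_{ik}$, and two entries
in different places of one row or column have product zero.

Let $H,H'$ be Hadamard matrices of order $N$ with the same index sets. As in
\cite{G}, a \emph{quantum isomorphism from $H'$ to $H$} is a pair $(u,v)$ of
signed magic unitaries on one Hilbert space $\cH$ with
\begin{equation}\label{eq:iso}
uH'=Hv,\qquad\text{equivalently}\qquad H\tp u=vH'^{\mathsf T}.
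\end{equation}
Its \emph{row part} is $Q=(u_{ik}^2)$ and its \emph{column part} is
$c=(v_{jl}^2)$. The formulas for $\star$ and for conjugation apply to $u$ and
$v$. They define products and inverses of quantum isomorphisms and are
compatible with taking row parts. In particular, $Q\star\bar Q$ is the row
part of a quantum automorphism of $H$.

\begin{lemma}\label{lem:graph}
For $N\geq4$, every quantum automorphism $W$ of $\Gamma(H)$ is a direct sum
$W^+\oplus W^-$. The summand $W^-$ exchanges row and column vertices. On row
vertices the other summand has the form
\[
W^+_{(i,\alpha),(k,\beta)}=\tfrac12(u_{ik}^2+\alpha\beta\,u_{ik}),
\]
and on column vertices it has the same form with $v$, where $(u,v)$ is a
quantum automorphism of $H$. Every $(u,v)$ arises in this way.
\end{lemma}
\begin{proof}
The distance matrices are polynomials in the adjacency matrix, so $W$
commutes with them. Commutation with the sum of the even ones shows that
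$\sum_{w\text{ a row vertex}}W_{xw}$ is one fixed projection $r$ for all row
vertices $x$, and is $1-r$ for all column vertices $x$. Hence $r$ commutes
with every entry, and it gives the decomposition. Commutation with the
antipodal map gives the form of $W^+$. The adjacency matrix has entries
$\frac12(1+\alpha\beta H_{ij})$, so it commutes with a matrix of this form
precisely when $uH=Hv$.
\end{proof}

From now on, quantum isomorphisms are finite dimensional unless we say
otherwise. For rows $i,k$ of $H$, let $\xi_{ik}\in\C^N$ be the unit vector
$(N^{-1/2}H_{ij}H_{kj})_j$. The rank-one projections
\[
(Y_H)_{ik}=\xi_{ik}\xi_{ik}^*
\]
form a self-conjugate magic unitary \cite{BaN}. We regard a column part $c$
as the unitary $\cH\otimes\C^N\to\C^N\otimes\cH$ that sends $\zeta\otimes e_l$
to $\sum_je_j\otimes c_{jl}\zeta$.

\begin{lemma}\label{lem:exchange}
Let $(u,v)$ be a quantum isomorphism from $H'$ to $H$, and let $\xi'_{ik}$ be
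the vectors of $H'$. The isometries
\[
V_{ii'}=\sum_k\xi_{ik}\otimes u_{ki'}:\cH\to\C^N\otimes\cH,\qquad
V'_{ii'}=\sum_ku_{ik}\otimes\xi'_{ki'}:\cH\to\cH\otimes\C^N
\]
have range projections $(Y_H\star Q)_{ii'}$ and $(Q\star Y_{H'})_{ii'}$, and
$cV'_{ii'}=V_{ii'}$. Thus $c$ is a unitary morphism
$Q\star Y_{H'}\to Y_H\star Q$.
\end{lemma}
\begin{proof}
The first assertion follows from the orthogonality of the entries in a row
or column of $u$. By \eqref{eq:iso}, the coordinates of the two isometries are
\begin{equation}\label{eq:V}
V_{ii'}(j)=N^{-1/2}H_{ij}\sum_lv_{jl}H'_{i'l},\qquad
V'_{ii'}(l)=N^{-1/2}H'_{i'l}\sum_nH_{in}v_{nl}.
\end{equation}
Since $c_{jl}v_{nl}=\delta_{jn}v_{jl}$, we get
$\sum_lc_{jl}V'_{ii'}(l)=V_{ii'}(j)$.
\end{proof}

\subsection{The category generated by $K$}
We use the following result of Bisch and Nicoara, stated for the transpose
of $K$. See \cite[Proposition~3.2 and Theorem~8.1(1)]{BN1} or
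\cite[Theorem~1.1]{BN2}.

\begin{theorem}[Bisch--Nicoara]\label{thm:BN}
For $n\geq1$, let $T_n$ be the matrix on $\ell^2(X^n)$ with entries
\[
T_n(\mathbf y,\mathbf z)=m^{-n-1}\prod_{j=1}^n\ \sum_{a\in X}
K_{ay_j}K_{az_j}K_{ay_{j+1}}K_{az_{j+1}},
\]
where subscripts are read modulo $n$. Then $\dim\ker(I-T_n)$ is the $n$th
Catalan number.
\end{theorem}

Let $\cT\subset\cE(X)$ consist of the objects isomorphic to direct sums of
subobjects of tensor powers of $Y_K$. As $(Y_K)_{ab}\one=\delta_{ab}\one$, we
have $Y_K=1\oplus A$, where $A$ acts on $\one^\perp$. Define $q>1$ by
$q+q^{-1}=\sqrt m$.

\begin{corollary}\label{cor:TL}
There is a unitary tensor equivalence between $\cT$ and the category of
finite-dimensional unitary $U_q(\mathfrak{su}_2)$-modules of integer spin. It
sends $A$ to the module of spin one. In particular $A$ is simple.
\end{corollary}
\begin{proof}
Expansion of the tensor product gives
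$T_n=m^{-1}\sum_a(Y_K^{\star n})_{aa}$. Hence $\ker(I-T_n)$ is the space
$\Hom(1,Y_K^{\star n})$ of invariant vectors.

The range of $(Y_K^{\star n})_{aa}$ has an orthonormal basis of $m^{n-1}$
vectors $\xi_{aa_1}\otimes\cdots\otimes\xi_{a_{n-1}a}$. Each has inner product
$m^{1-n/2}$ with $\sum_ye_y^{\otimes n}$. The latter vector has squared norm
$m$, so it lies in this range for every $a$ and is invariant. Inserting such
vectors into one another gives the vectors of all noncrossing partitions.
These are linearly independent for $m\geq4$, so by Theorem~\ref{thm:BN} they
span the invariant vectors.

By Frobenius reciprocity, the morphisms between tensor powers of $Y_K$ are
therefore spanned by the noncrossing partitions. Thus $\cT$ is the
representation category of the quantum permutation group $S_m^+$ \cite{Ba}.
This is the even part of the Temperley--Lieb category with parameter
$\sqrt m$, which is unitarily equivalent to the stated category \cite{DV}.
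\end{proof}

\section{Objects that commute with $Y_K$}\label{sec:quantum}
We use the self-adjoint generator $\kk$ and the raising operator $\ee$ of
$U_q(\mathfrak{su}_2)$, with
\[
\kk\ee\kk^{-1}=q\ee,\qquad \Delta(\kk)=\kk\otimes\kk,\qquad
\Delta(\ee)=\ee\otimes\kk+\kk^{-1}\otimes\ee.
\]
On the module of spin $j$ the eigenvalues of $\kk$ are $q^{-j},\ldots,q^j$,
and $\ee$ vanishes only when $j=0$. For spin one, with weight basis
$f_1,f_0,f_{-1}$, the invariant vectors of the tensor square are the
multiples of
\begin{equation}\label{eq:cup}
q\,f_1\otimes f_{-1}-f_0\otimes f_0+q^{-1}f_{-1}\otimes f_1.
\end{equation}
This vector has squared norm $m-1$, and the partial trace of the associated
rank-one operator over the second leg is $\kk^2$.

Let $U=Y_K\otimes1$ be the sum of $\ell$ copies of $Y_K$, acting on
$\C^N=\C^X\otimes\C^\Lambda$. The first half of the next proof is a form of
So\l tan's observation that finite-dimensional representations only see the
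Kac part of a compact quantum group \cite{So}.

\begin{lemma}\label{lem:key}
Let $S\in\cT$. Suppose that a magic unitary $(c_{jl})$ on $\cH_S$ defines a
morphism $c:S\star U\to U\star S$. Then $S$ is trivial.
\end{lemma}
\begin{proof}
The vector $\eta=\sum_je_j\otimes e_j$ is invariant in $U\star U$. Since
$\sum_lc_{j'l}c_{jl}=\delta_{jj'}$, we have
$(1\otimes c)(c\otimes1)(1_S\otimes\eta)=\eta\otimes1_S$. Apply
Corollary~\ref{cor:TL}. We obtain modules $\cS,\cU$, a unitary intertwiner
$C:\cS\otimes\cU\to\cU\otimes\cS$ and an invariant vector, again called
$\eta$, with
\begin{equation}\label{eq:pull}
(C\otimes1)(1_{\cS}\otimes\eta)=(1\otimes C^*)(\eta\otimes1_{\cS}).
\end{equation}
The module $\cU$ is a sum of $\ell$ modules of spin zero and $\ell$ of spin
one. The vector $\eta$ is a sum of invariant vectors in their tensor squares,
of squared norms $1$ and $m-1$ respectively. By \eqref{eq:cup}, the partial
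trace of $\eta\eta^*$ over the second leg is $\kk^2$.

Multiply each side of \eqref{eq:pull} on the right by its adjoint and take the
partial trace over the last two legs of $\cU\otimes\cS\otimes\cU$. This gives
\[
(\mathrm{id}\otimes\operatorname{Tr}_{\cS})\bigl(C(1\otimes\kk^2)C^*\bigr)
=(\dim\cS)\,\kk^2.
\]
So $\kk^2\otimes1$ is the Hilbert--Schmidt projection of
$C(1\otimes\kk^2)C^*$ onto $B(\cU)\otimes1$. The two operators have the same
Hilbert--Schmidt norm and are therefore equal. As $C$ also intertwines
$\kk\otimes\kk$,
\begin{equation}\label{eq:weights}
C(1\otimes\kk)C^*=\kk\otimes1,\qquad C(\kk\otimes1)C^*=1\otimes\kk.
\end{equation}

The intertwining relation for $\ee$ reads
\[
C(\ee\otimes\kk)C^*+C(\kk^{-1}\otimes\ee)C^*
=\ee\otimes\kk+\kk^{-1}\otimes\ee .
\]
By \eqref{eq:weights}, conjugation by $1\otimes\kk$ multiplies these four terms
by $q,1,1,q$. Since $q\neq1$, we get
$C(\ee\otimes\kk)C^*=\kk^{-1}\otimes\ee$. Multiplying by the first identity in
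\eqref{eq:weights} yields
\[
C(\ee\otimes\kk^2)C^*=1\otimes\ee.
\]
Taking operator norms, $q^2\,\|\ee|_{\cS}\|=\|\ee|_{\cS}\|$. Hence $\ee$
vanishes on $\cS$, and only spin zero occurs.
\end{proof}

\section{The invariant partitions}\label{sec:partition}
\subsection{The magic unitary of a twisted product}
Let $H=H_\eps$ and $Y=Y_H$. We allow $d=0$, which includes the case $H=K$. On
$\C^X\otimes\C^\Lambda$ put
\[
p=m^{-1}J_m\otimes I_\ell,\qquad \Theta=I_m\otimes J_\ell.
\]
We call $S\in\cE(X\times\Lambda)$ \emph{fibred} if $S\Theta=\Theta S$. In that
case
\[
\Phi(S)_{ab}=\sum_{r\in\Lambda}S_{(a,s),(b,r)}
\]
does not depend on $s$ and is a magic unitary on $\cH_S$. Fibred objects are
closed under sums, subobjects, products and conjugates. The map $\Phi$
respects these operations, and a morphism $S\to T$ of fibred objects is also
a morphism $\Phi(S)\to\Phi(T)$.

By \eqref{eq:H}, the vector $\xi_{(a,s),(b,r)}$ is the tensor product of the
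vector $\xi_{ab}$ of $K$ with $(\ell^{-1/2}L^a_{st}L^b_{rt})_t$. As $r$ or $s$
varies, the second factor runs through an orthonormal basis. Hence $Y$ is
fibred, $\Phi(Y)=U$, and
\begin{equation}\label{eq:pxi}
p\,\xi_{ik}=\Theta_{ik}\,\xi_{ik}.
\end{equation}
Write $Y=R\oplus B$, where $R$ acts on the range of $p$. Then
\begin{equation}\label{eq:RB}
R\cong\bigoplus_{g\in\Lambda}\tau_g,\qquad
\Phi(B)=A\otimes1\ \text{ on }\ \one^\perp\otimes\C^\Lambda,
\end{equation}
where $\tau_g$ is the permutation $(a,s)\mapsto(a,s+g)$.

Let $\cD$ consist of the objects isomorphic to direct sums of subobjects of
tensor powers of $Y$. It is closed under conjugation, its objects are fibred,
and $\Phi(\cD)\subset\cT$.

\begin{proposition}\label{prop:minimal}
Let $Z$ be the row part of a quantum automorphism of $H$. If a subobject $S$
of $Z$ belongs to $\cD$, then $\Phi(S)$ is trivial.
\end{proposition}
\begin{proof}
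Write $Z=Z_0\oplus Z_1$, where $Z_0\in\cD$ and $Z_1$ has no nonzero subobject
in $\cD$. By Frobenius reciprocity, neither $Z_1\star Y$ nor $Y\star Z_1$ has
such a subobject. The unitary morphism $c$ of Lemma~\ref{lem:exchange}
therefore carries $Z_0\star Y$ onto $Y\star Z_0$. This says that the entries
$c_{jl}$ commute with the projection onto $\cH_{Z_0}$. Their restrictions form
a magic unitary, which defines a morphism
$\Phi(Z_0)\star U\to U\star\Phi(Z_0)$. By Lemma~\ref{lem:key}, $\Phi(Z_0)$ is
trivial.
\end{proof}

\begin{proposition}\label{prop:partition}
Every quantum isomorphism from $H_{\eps'}$ to $H_\eps$ satisfies
\[
cp=pc,\qquad Q\Theta=\Theta Q.
\]
\end{proposition}
\begin{proof}
We claim that $\Hom(B\star Q,Q\star\tau_g)=0$ for every $g$. Let $\phi$ be such
a morphism and put $\phi_\zeta=\phi(\zeta\otimes\,\cdot\,)\in B(\cH)$. Then
$\zeta\mapsto\phi_\zeta$ is a morphism $B\to(Q\star\tau_g)\star\bar Q$. By the
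two facts following \eqref{eq:operators}, the maps
\[
\zeta\otimes\bar\zeta'\mapsto\phi_\zeta\phi_{\zeta'}^*,\qquad
\bar\zeta\otimes\zeta'\mapsto\phi_\zeta^*\phi_{\zeta'}
\]
are morphisms from $B\star\bar B$ and from $\bar B\star B$ to $Q\star\bar Q$.
Their ranges belong to $\cD$, so they become trivial under $\Phi$, by
Proposition~\ref{prop:minimal}.

Fix $t\in\Lambda$ and an orthonormal basis $(\zeta_\alpha)$ of $\one^\perp$,
and set $x_\alpha=\phi_{\zeta_\alpha\otimes e_t}$. By \eqref{eq:RB}, the two
maps restrict to morphisms from $A\star\bar A$ and from $\bar A\star A$ to
trivial objects. Since $A$ is simple, Schur's lemma gives operators $P,P'$
with
\[
x_\alpha x_\beta^*=\delta_{\alpha\beta}P,\qquad
x_\alpha^*x_\beta=\delta_{\alpha\beta}P'.
\]
Then $P^2=x_1(x_1^*x_2)x_2^*=0$. So every $x_\alpha$ vanishes, and the claim
follows.

The range of $p$ carries the object $R$ for both twists. By the claim and
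Lemma~\ref{lem:exchange}, $c$ maps $Q\star R$ into $R\star Q$. The dimensions
agree, so $cp=pc$. By \eqref{eq:pxi},
\[
V_{ii'}^*\,p\,V_{ii'}=(\Theta Q)_{ii'},\qquad
V_{ii'}'^{\,*}\,p\,V'_{ii'}=(Q\Theta)_{ii'}.
\]
The left sides coincide because $V_{ii'}=cV'_{ii'}$.
\end{proof}

\subsection{Residual finiteness}
\begin{proof}[Proof of Theorem~\ref{thm:rf}]
Let $(u,v)$ be the universal quantum automorphism of $H$, with no restriction
on the dimension. Gromada identifies the intertwiner spaces of its tensor
powers with tensor products of two Temperley--Lieb spaces
\cite[Results~1 and~4]{G}. In particular, the fixed vectors of $v^{\otimes4}$
form a space of dimension $2\cdot2=4$. The following functions of four column
indices $(j,k,l,n)$ are fixed:
\[
\delta_{jk}\delta_{ln},\qquad \delta_{jn}\delta_{kl},\qquad
\delta_{jk}\delta_{kl}\delta_{ln},\qquad
\sum_iH_{ij}H_{ik}H_{il}H_{in}.
\]
If $cp=pc$, then $p_{jl}\delta_{jk}\delta_{ln}$ is fixed as well. For $d\geq1$
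the matrix $p$ has both zero and nonzero entries off the diagonal. Evaluation
at $(j,l,j,l)$, $(j,l,l,j)$, $(j,j,l,l)$ and $(j,j,j,j)$, with $j\neq l$, then
shows that the five functions are linearly independent. Hence $cp\neq pc$.

For a quantum automorphism $W$ of $\Gamma(H)$ and columns $j,l$, put
\[
c_{jl}=W_{(j,+),(l,+)}+W_{(j,+),(l,-)}.
\]
These operators vanish on the summand $W^-$ of Lemma~\ref{lem:graph} and form
the column part on $W^+$. So some entry of $cp-pc$ is a nonzero element of
$\cA(\Gamma(H))$. By Proposition~\ref{prop:partition} it vanishes in every
finite-dimensional representation.
\end{proof}

\section{A normal form for quantum isomorphisms}\label{sec:normal}
\subsection{Automorphisms of $K$ with the same row part}
\begin{lemma}\label{lem:unique}
Let $(x,v)$ and $(x',v')$ be quantum automorphisms of $K$ on the same Hilbert
space, with the same row part $S$. There is a unitary $z\in\End(S)$ such that
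$x'_{ab}=zx_{ab}$ for all $a,b$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:minimal} with $d=0$, every subobject of
$S\star\bar S$ that lies in $\cT$ is trivial. Thus
\[
\dim\End(Y_K\star S)=\dim\Hom(Y_K\star Y_K,S\star\bar S)=2\dim\End(S),
\]
and consequently
\begin{equation}\label{eq:end}
\End(Y_K\star S)=I_m\otimes\End(S)+J_m\otimes\End(S).
\end{equation}

Let $c,c'$ be the column parts. By Lemma~\ref{lem:exchange} and
\eqref{eq:end}, $c'c^*=I_m\otimes z_1+J_m\otimes z_2$. Restriction to
$\one^\perp\otimes\cH$ shows that $z_1$ is unitary. We have
$c'_{yl}=z_1c_{yl}+z_2$, so for $y\neq w$
\[
c'_{yl}-c'_{wl}=z_1(c_{yl}-c_{wl}).
\]
Multiplying each side on the left by its adjoint gives
$c'_{yl}+c'_{wl}=c_{yl}+c_{wl}$. Since $m\geq3$, this forces $c'=c$.

It follows that $\phi_y=\sum_lv'_{yl}v_{yl}$ is a unitary with
$v'_{yl}=\phi_yv_{yl}$. By \eqref{eq:V}, the diagonal unitary
$\operatorname{diag}(\phi_y)$ carries the isometry $V_{ab}$ of the first
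automorphism to that of the second. Both have range projection
$(Y_K\star S)_{ab}$, so $\operatorname{diag}(\phi_y)$ belongs to
\eqref{eq:end}. A diagonal element of that algebra has the form
$I_m\otimes z$. Hence $v'=zv$, and $x'=m^{-1}Kv'K\tp=zx$.
\end{proof}

\subsection{The blocks of a quantum isomorphism}
Let $(u,v)$ be a quantum isomorphism from $H_{\eps'}$ to $H_\eps$. Denote the
matrices of \eqref{eq:H} for the twist $\eps'$ by $L'^a$. By
Proposition~\ref{prop:partition} we may set
\[
S=\Phi(Q),\qquad \cM=\End(S).
\]

\begin{proposition}\label{prop:normal}
The object $S$ is the row part of a quantum automorphism of $K$. Let $x$ be
the first component of any such automorphism. There is a matrix
$z\in M_\ell(\cM)$ with
\begin{equation}\label{eq:normal}
u_{(a,s),(a',s')}=\omega^{aa'}_{ss'}\,x_{aa'},\qquad
\omega^{aa'}=\ell^{-1}L^a\,z\,(L'^{a'})\tp.
\end{equation}
If $\dim\cH=1$, then $z$ is a signed permutation matrix.
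\end{proposition}
\begin{proof}
As $cp=pc$, the projections
\[
w_{tt'}=\sum_{y'}c_{(y,t),(y',t')}=\sum_yc_{(y,t),(y',t')}
\]
are independent of the free index and form a magic unitary. The block
$v^{tt'}=(v_{(y,t),(y',t')})_{y,y'}$ is a signed magic unitary on the range of
$w_{tt'}$. So $v^t=\sum_{t'}v^{tt'}$ is a signed magic unitary on $\cH$. Put
\[
x^{tt'}=m^{-1}Kv^{tt'}K\tp,\qquad x^t=\sum_{t'}x^{tt'}.
\]
The entries of $x^{tt'}$ are self-adjoint and supported under $w_{tt'}$.

Consider the $\ell\times\ell$ matrices $u^{aa'}=(u_{(a,s),(a',s')})_{s,s'}$ and
$G^{aa'}=(x^{tt'}_{aa'})_{t,t'}$. The relation
$u=N^{-1}H_\eps vH_{\eps'}\tp$ becomes
\begin{equation}\label{eq:blocks}
u^{aa'}=\ell^{-1}L^a\,G^{aa'}(L'^{a'})\tp.
\end{equation}
Now $u^{aa'}(u^{aa'})^*=I_\ell\otimes S_{aa'}$, so the same holds for
$G^{aa'}$. Its diagonal entries give
\[
(x^t_{aa'})^2=\sum_{t'}(x^{tt'}_{aa'})^2=S_{aa'}.
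\]
Thus each $(x^t,v^t)$ is a quantum automorphism of $K$ with row part $S$, and
each $w_{tt'}$ lies in $\cM$. Lemma~\ref{lem:unique} provides unitaries
$z_t\in\cM$ with $x^t=z_tx$. Then $x^{tt'}=w_{tt'}x^t=w_{tt'}z_tx$, and
\eqref{eq:blocks} gives \eqref{eq:normal} with $z_{tt'}=w_{tt'}z_t$. In
dimension one, $w$ is a permutation matrix and $z_t=\pm1$.
\end{proof}

Write $\widehat h(s)=\ell^{-1}\sum_th(t)(-1)^{s\cdot t}$ for the Walsh
transform. Put
\[
O_{ab}=\ell^{-1}L^a(L^b)\tp,\qquad\text{so that}\qquad
O_{ab}(s,r)=\widehat{\eps_a\eps_b}(s+r),
\]
and define $O'_{ab}$ in the same way from $\eps'$. By \eqref{eq:normal},
\begin{equation}\label{eq:O}
O_{ab}\,\omega^{bb'}=\omega^{aa'}O'_{a'b'}\qquad(a,a',b,b'\in X).
\end{equation}
For $\lambda\geq0$, let $E_{ab}(\lambda)$ be the zero-one matrix that marks
the entries of $O_{ab}$ with square $\lambda$. Define $E'_{ab}(\lambda)$
likewise.

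\begin{lemma}\label{lem:levels}
Let $f$ be a minimal central projection of $\cM$. Call a pair $(a,a')$ active
if $fS_{aa'}\neq0$. For an active pair, the operators
$P^{aa'}_{ss'}=\omega^{aa'}_{ss'}(\omega^{aa'}_{ss'})^*f$ form a magic unitary
on $f\cH$. For two active pairs and every $\lambda$,
\[
E_{ab}(\lambda)\,P^{bb'}=P^{aa'}E'_{a'b'}(\lambda).
\]
In particular $E_{ab}(\lambda)=0$ if and only if $E'_{a'b'}(\lambda)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:normal},
\[
u_{(a,s),(a',s')}\,u_{(a,r),(a',r')}^*
=\omega^{aa'}_{ss'}(\omega^{aa'}_{rr'})^*S_{aa'}.
\]
The algebra $\cM f$ is simple, so for an active pair the $*$-homomorphism
$\mu\mapsto\mu S_{aa'}$ is injective on it. The relations among the entries of
$u$ therefore show that $P^{aa'}$ is magic. They also show that
$\omega^{aa'}_{ss'}(\omega^{aa'}_{rr'})^*f=0$ when exactly one of $s=r$ and
$s'=r'$ holds.

Multiply the $(s,r')$ entry of \eqref{eq:O} on the right by its adjoint and by
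$f$. The mixed terms vanish, leaving
\[
\sum_rO_{ab}(s,r)^2\,P^{bb'}_{rr'}=\sum_{s'}P^{aa'}_{ss'}\,O'_{a'b'}(s',r')^2.
\]
Each side is a combination of orthogonal projections with sum $f$. Comparing
the spectral projections at $\lambda$ proves the identity. The last assertion
holds because magic unitaries are invertible.
\end{proof}

\section{Rigid twists}\label{sec:rigid}
Let $d\geq1$. Put $g_0=0$ and let $g_1,\ldots,g_d$ be a basis of $\Lambda$. We
call a twist \emph{separated} if $\eps_0=1$ and if, for all $a\neq0$ and
$0\leq i\leq d$, the equation
\[
\widehat{\eps_b\eps_{b'}}(s)^2=\widehat{\eps_a}(g_i)^2
\]
holds only for $\{b,b'\}=\{0,a\}$ and $s=g_i$. The case $b=b'$ is included, so
$\widehat{\eps_a}(g_i)\neq0$.

\subsection{The automorphisms of a separated twist}
For any twist, $\pm\tau_g$ is the first component of an ordinary automorphism
of $H_\eps$. Its second component is the diagonal matrix with entries
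$\pm(-1)^{g\cdot t}$.

\begin{theorem}\label{thm:aut}
If $\eps$ is separated, every finite-dimensional quantum automorphism of
$H_\eps$ is a direct sum of the automorphisms $\pm\tau_g$, $g\in\Lambda$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:levels} with $\eps'=\eps$. Fix $f$. Every $a$ occurs in
some active pair $(a,a')$, since $\sum_{a'}S_{aa'}=1$. Let $(0,b)$ and $(a,a')$
be active, with $a\neq0$, and take $\lambda=\widehat{\eps_a}(g_0)^2$. Then
$E_{0a}(\lambda)\neq0$, so $E_{ba'}(\lambda)\neq0$, and separation gives
$\{b,a'\}=\{0,a\}$. Using two different values of $a$ we find $b=0$, and then
$a'=a$. As this holds for every $f$, the object $S$ is trivial.

Thus $\cM=B(\cH)$ and $f=1$. In Proposition~\ref{prop:normal} we may take $x$
to be the identity. Then $u^{aa}=\omega^{aa}$, and $u^{ab}=0$ for $a\neq b$.

For $\lambda=\widehat{\eps_a}(g_i)^2$, the matrix $E_{0a}(\lambda)$ is
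translation by $g_i$. The case $i=0$ of Lemma~\ref{lem:levels} gives
$P^{aa}=P^{00}$, and the other cases show that $P^{00}$ commutes with all
translations. Hence
\[
Q_{(a,s),(b,r)}=\delta_{ab}P_{s+r}
\]
for projections $P_g$ with sum $1$. Each $P_g$ occurs in every row of $Q$, so
it commutes with all entries of $u$, and hence with those of $v$.

On the range of $P_g$, the only nonzero entries of $u$ are the self-adjoint
unitaries $\sigma_{a,s}=u_{(a,s),(a,s+g)}$. Equation \eqref{eq:O} now reads
$O_{0a}u^{aa}=u^{00}O_{0a}$, that is,
\[
\widehat{\eps_a}(s+r)\,(\sigma_{a,r}-\sigma_{0,s})=0.
\]
So $\sigma_{a,r}=\sigma_{0,s}$ whenever $a\neq0$ and
$s+r\in\{g_0,\ldots,g_d\}$. All the $\sigma_{a,s}$ are therefore equal to one
operator $\sigma$. Diagonalizing $\sigma$ completes the proof.
\end{proof}

\subsection{Counting separated twists}
In the next two lemmas $m$ is fixed and $d\to\infty$.

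\begin{lemma}\label{lem:count}
There are at least $2^{(m-1-o(1))\ell}$ separated twists.
\end{lemma}
\begin{proof}
Put $n=(m-1)(d+1)$ and $\beta=d^{-2}$. Choose $n$ numbers
$\beta_{a,i}\in[\beta,2\beta]$, for $a\neq0$ and $0\leq i\leq d$, at mutual
distances at least $\beta/n$. Let $\eps_0=1$, and let the remaining signs be
independent with means
\[
\mathbb E\,\eps_a(t)=\sum_{i=0}^d\beta_{a,i}(-1)^{g_i\cdot t}.
\]
These means are at most $2(d+1)\beta=o(1)$ in absolute value.

The expectation of $\widehat{\eps_a}(s)$ is $\beta_{a,i}$ if $s=g_i$, and zero
otherwise. For distinct nonzero $a,b$, the expectation of
$\widehat{\eps_a\eps_b}(s)$ has absolute value at most $4(d+1)\beta^2$, which
is less than $\beta/2$ for large $d$. There are at most $m^2\ell$ coefficients
to consider, and each is an average of $\ell$ independent signs. By Hoeffding's
inequality, all are within $\beta/(3n)$ of their expectations, except with
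probability at most
\[
2m^2\ell\exp\bigl(-\ell\beta^2/(18n^2)\bigr)=o(1).
\]
Outside this event the twist is separated. Each individual twist has
probability at most $(\frac12+o(1))^{(m-1)\ell}$, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:classes}
An isomorphism class of graphs contains $\Gamma(H_\eps)$ for at most
$2^{O(d^2)}$ twists with $\eps_0=1$.
\end{lemma}
\begin{proof}
An isomorphism of Hadamard graphs either preserves or exchanges the two sides.
The matrices with a given graph therefore fall into at most two classes under
one-dimensional quantum isomorphism. So it suffices to fix $\eps$ and count
the twists $\eps'$ with $\eps'_0=1$ that admit such an isomorphism to $H_\eps$.

By Proposition~\ref{prop:normal} there is a signed permutation matrix $z$ with
the following property. For each $a'$ there is an $a$ such that $L'^{a'}$ and
$L^az$ have the same rows, up to order and signs. For $a'=0$, the rows of
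$L^az$ are thus characters up to sign. Taking products of two rows, we see
that the permutation underlying $z$ pulls every character back to a character,
up to sign. Hence it is affine. Given $a$ and this permutation, there are at
most $2\ell$ choices for the signs of $z$. This leaves $2^{O(d^2)}$ matrices
$z$. Once $z$ is chosen, each $\eps'_{a'}$ is a row of some $\pm L^az$, so it
has at most $2m\ell$ possible values.
\end{proof}

\subsection{Isomorphisms with an arbitrary graph}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:count} and~\ref{lem:classes}, the separated twists give at
least $2^{(m-1-o(1))\ell}=2^{(1-1/m-o(1))N}$ non-isomorphic graphs. Let
$\Gamma$ be one of them. Let $W$ be a finite-dimensional quantum isomorphism
between $\Gamma$ and some graph, with rows indexed by the vertices of $\Gamma$.

The product $Z=W\star\bar W$ is a finite-dimensional quantum automorphism of
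$\Gamma$. By Lemma~\ref{lem:graph} and Theorem~\ref{thm:aut}, it is a direct
sum of automorphisms $\pm\tau_g$ and a summand with zero diagonal. Fix a row
vertex $x$. Among the $\pm\tau_g$, only the identity fixes $x$. Hence
$Z_{xx}\leq Z_{yy}$ for every vertex $y$.

By \eqref{eq:operators}, $Z_{yy}$ is the orthogonal projection of $B(\cH_W)$
onto the commutant of the $y$th row of $W$. So every operator that commutes
with row $x$ commutes with all entries of $W$. By the bicommutant theorem, all
entries lie in the algebra generated by row $x$, and this algebra is abelian.
\end{proof}

\begin{remark}
The argument concerns exact finite-dimensional representations. It relies on
the semisimplicity of $\cE(I)$ and on the boundedness of $\ee$ in
Lemma~\ref{lem:key}, and it says nothing about approximate representations.
It also needs a nontrivial block structure. We do not know whether the quantum
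automorphism group of $\Gamma(K)$ itself is residually finite.
\end{remark}

\end{document}
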